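\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{A Short Convergence Proof\\for Blossom Belief Propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahn, Park, Chertkov and Shin showed that a minimum weight perfect matching in a graph with $n$ vertices can be found by solving $O(n^2)$ Linear Programs (LPs), each of which is within reach of max-product Belief Propagation (BP). Between two LPs, their algorithm contracts or expands one blossom. Their analysis simulates it by a second, primal-dual algorithm. We give a direct proof that uses no second algorithm and no alternating trees or paths. To each vertex we assign the deficiency of the graph of tight edges after that vertex is deleted. These numbers never increase, a contracted cycle attains their minimum, and an expanded blossom does not. It follows that at most $1+n^2/6$ LPs are solved. The proof relies only on LP duality and Hall's theorem.
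\end{abstract}

\section{Introduction}

Max-product Belief Propagation (BP) is a message-passing heuristic for finding the most likely assignment in a Graphical Model (GM). For matching problems it is known to succeed when the natural Linear Programming (LP) relaxation has a unique optimum and that optimum is integral \cite{BSS,SMW}. Park and Shin \cite{PS} extended this guarantee to a wide class of LPs. In non-bipartite graphs, however, the relaxation of perfect matching can be fractional on odd cycles.

One remedy is to solve a sequence of LPs. Chandrasekaran, V\'egh and Vempala \cite{CVV} gave a cutting-plane method with $O(n\log n)$ rounds (see also \cite{CCKW}), and Chertkov, Gelfand and Shin \cite{CGS} proposed a heuristic that repeatedly contracts the fractional cycles. Ahn, Park, Chertkov and Shin \cite{APCS} combined contractions with expansions to obtain an exact algorithm, Blossom-LP, whose LPs have only degree constraints and can be handed to BP. Their main theorem is that it stops after $O(n^2)$ iterations.

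The proof in \cite{APCS}, which is the only one we know, is considerably more involved than the algorithm. It introduces a variant of Edmonds' algorithm \cite{Edm,Kol} that grows an alternating tree under continuous dual changes and reacts to four kinds of events. It bounds the running time of this variant by following alternating paths from one iteration to the next. Finally, it shows that the two algorithms take the same steps. The analysis of the different method in \cite{CVV} also goes through an auxiliary primal-dual procedure.

\paragraph{Contribution.}
We prove the theorem of \cite{APCS} directly, for the same algorithm and for arbitrary choices of the blossom to contract or expand. Given a dual solution, delete a vertex $v$ (or the outermost blossom containing it) from the graph of tight edges, and let $\varphi(v)$ be the number of nodes that a maximum matching then leaves exposed. For suitable optimal dual solutions we show three facts:
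\begin{itemize}
\item no value $\varphi(v)$ ever increases;
\item the vertices of a cycle being contracted minimize $\varphi$;
\item the vertices of a blossom being expanded do not minimize $\varphi$.
\end{itemize}
So $\min\varphi$ must drop between the creation of a blossom and its expansion, and the quadratic bound follows by counting. The step that replaces the auxiliary algorithm is Lemma~\ref{lem:ascent}, a single exchange argument showing that the dual can be re-optimized without increasing $\varphi$.

Several ingredients come from earlier work. Counting iterations by showing that new blossoms survive to the end of a stage is the plan of both \cite{APCS} and \cite{CVV}, and goes back to Edmonds' algorithm. The minimizers of $\varphi$ are the nodes missed by some maximum matching, as in the Gallai--Edmonds decomposition \cite{LP}. Lemma~\ref{lem:generic} is a linear-algebra form of the use of noise in \cite[Claim~8]{APCS}, and Lemma~\ref{lem:half} adapts the classical half-integrality argument \cite{Bal}. Lemma~\ref{lem:correct} is the usual duality certificate. Changing dual variables on a minimal set that violates Hall's condition is the price update of Demange, Gale and Sotomayor \cite{DGS}, and dual solutions are selected by a (different) extremal property in \cite{CVV}. Apart from LP duality and Hall's theorem, everything needed for the main theorem is proved below.

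\paragraph{Organization.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:main} recalls the algorithm and states the theorem, which is proved in Section~\ref{sec:proof}. The appendix transfers the bound from LP to BP.

\section{Preliminaries}\label{sec:pre}

\subsection{Minimum weight perfect matching}

Let $G=(V,E)$ be a graph on $n$ vertices that has a perfect matching, with integer edge weights. We seek a perfect matching of least total weight. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and write $x(\delta(X))=\sum_{e\in\delta(X)}x_e$.

The \emph{deficiency} $\df(H)$ of a graph $H$ is the least number of vertices left exposed by a matching of $H$. It is additive over components and has the parity of the number of vertices. Also, $\df(H)\le \df(H-u)+1$ for every vertex $u$. Hall's theorem states that a set $I$ on one side of a bipartite graph can be matched into the other side if $|N(I')|\ge|I'|$ for all $I'\subseteq I$, where $N$ denotes the neighborhood.

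\subsection{Belief propagation for linear programming}

The next result is used only for Corollary~\ref{cor:bp}, and not for the main theorem. It is a special case of \cite[Theorem~1 and Lemma~3]{PS}.

\begin{theorem}[Park and Shin]\label{thm:ps}
Consider minimizing $c\cdot z$ over $z\in[0,1]^m$ subject to constraints $a_\alpha\le\sum_{i\in\alpha}z_i\le b_\alpha$, where each index set $\alpha$ has at least two elements and each index lies in at most two of the sets. Suppose the optimum is unique and integral. Then max-product BP converges to it on the GM that gives each feasible $z\in\{0,1\}^m$ probability proportional to $e^{-c\cdot z}$, with one factor per constraint.
\end{theorem}

\section{Main result: convergence of Blossom-LP and Blossom-BP}\label{sec:main}

\subsection{Blossom-LP algorithm}

We recall the algorithm of \cite{APCS}. It first adds to each weight an independent random number, uniform in $[0,1/n]$. From now on $w$ denotes the perturbed weights. A perfect matching gains at most $1/2$, so one that is optimal for $w$ is optimal for the original weights.

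The algorithm keeps a laminar family $\cL$ of odd vertex sets, called \emph{blossoms}, which is initially empty. Let $\cF$ consist of $\cL$ and the singletons. We call the maximal members of $\cF$ \emph{nodes} and the other members \emph{hidden}. The contracted graph $G^\dagger$ has the nodes as its vertices, and its edge set $E^\dagger$ consists of all edges of $G$ between different nodes. The \emph{children} of a blossom $S$ are the maximal members of $\cF$ properly contained in $S$. The algorithm stores an odd cycle $C(S)$ through the children of each blossom $S$, and a number $y_X$ for each hidden set $X$.

\medskip
\noindent\textbf{Blossom-LP algorithm}
\smallskip\hrule
\paragraph{A. Solving the LP.}
For $e\in E^\dagger$ put $w^\dagger_e=w_e-\sum_{X\text{ hidden}:\,e\in\delta(X)}y_X$. Find an optimum $x$ of
\begin{equation}\label{lp}
\begin{aligned}
\text{minimize}\quad & w^\dagger\cdot x\\
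\text{subject to}\quad & x(\delta(u))=1 &&\text{for each singleton node }u,\\
& x(\delta(S))\ge1 &&\text{for each blossom node }S,\\
& x\in[0,1]^{E^\dagger}.
\end{aligned}
\end{equation}

\paragraph{B. Updating the blossoms.}
\begin{itemize}
\item[(a)] If $x$ is a perfect matching of $G^\dagger$, go to Step C.
\item[(b)] Otherwise, if some blossom node $S$ has $x(\delta(S))>1$, \emph{expand} one such $S$: remove it from $\cL$ and discard the numbers stored for its children. Return to Step A.
\item[(c)] Otherwise, \emph{contract} an odd cycle $C$ of $G^\dagger$ on which $x\equiv\frac12$: add the union $S$ of its nodes to $\cL$ and put $C(S)=C$. For the nodes of $C$, store the unique solution of the equations $y_u+y_v=w^\dagger_e$, $e=uv\in C$. Return to Step A.\footnote{In \cite{APCS} this solution is written as $y_u=\frac12\sum_{e\in C}(-1)^{d(e,u)}w^\dagger_e$, with $d$ the distance along $C$, and the numbers discarded in (b) are reset to zero. Only the numbers of hidden sets enter $w^\dagger$.}
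\end{itemize}

\paragraph{C. Termination.}
Start from the matching $x$. While $\cL\neq\emptyset$, remove a maximal blossom $S$ from $\cL$ and add the edges of $C(S)$ that match all its children except the one already covered. Output the resulting matching $M^*$.
\medskip\hrule\medskip

The following is the main theorem of \cite{APCS}, with an explicit constant.

\begin{theorem}\label{thm:main}
With probability one, and for all choices in Step B, Blossom-LP outputs a minimum weight perfect matching after at most $1+n^2/6$ iterations.
\end{theorem}

\subsection{Blossom-BP algorithm}

Blossom-BP carries out Step A by BP. Each $e\in E^\dagger$ is replaced by two copies $e_1,e_2$, and the right-hand sides $1$ of the degree constraints in \eqref{lp} are replaced by $2$. BP is run on the GM of this doubled LP, and its output $z$ is read as $x_e=(z_{e_1}+z_{e_2})/2$. The tie between the copies is broken by further noise in \cite{APCS}. Here we give them the weights $w^\dagger_e$ and $w^\dagger_e+\eta$, for this run of BP only.

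\begin{corollary}\label{cor:bp}
With probability one, for all sufficiently small $\eta>0$, every run of BP converges and Blossom-BP outputs a minimum weight perfect matching after at most $1+n^2/6$ runs.
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let (P) be LP \eqref{lp} without the bounds $x_e\le1$; these will turn out to be redundant. It is feasible, because a perfect matching of $G$ has an edge leaving every odd set. Its dual is
\begin{equation}\tag{D}
\text{maximize }\sum_{u\text{ node}}y_u\quad\text{subject to}\quad y_u+y_v\le w^\dagger_e\ \ (e=uv\in E^\dagger),\quad y_S\ge0\ \ (S\text{ a blossom node}).
\end{equation}
For a feasible $y$, let $H_y$ be the spanning subgraph of $G^\dagger$ formed by the \emph{tight} edges, those with $y_u+y_v=w^\dagger_e$. A blossom node with $y_S=0$ is a \emph{zero blossom}. If $x$ and $y$ are optimal, complementary slackness says that
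\begin{equation}\label{cs}
x\text{ is supported on }H_y,\quad\text{and}\quad x(\delta(u))=1\text{ unless $u$ is a zero blossom.}
\end{equation}

We maintain the invariant that (D) is feasible and that each feasible $y$, together with the stored numbers, satisfies
\begin{equation}\label{inv}
y_S\ge0\ \ (S\in\cL),\qquad \sum_{X\in\cF:\,e\in\delta(X)}y_X\le w_e\ \ (e\in E),\quad\text{with equality on all cycles }C(S).
\end{equation}
This is clear when $\cL=\emptyset$. In general it suffices to exhibit one $y$ satisfying \eqref{inv}, since the conditions in \eqref{inv} that involve the values on nodes are exactly the constraints of (D). So suppose the invariant holds in some iteration, and let $y$ be optimal. If $S$ is expanded, then $y_S=0$ by \eqref{cs}; drop this coordinate and let the children keep their values. If $C$ is contracted, then $C$ is tight by \eqref{cs}, so $y$ agrees on $C$ with the numbers being stored; give the new blossom the value $0$. In both cases no sum in \eqref{inv} changes, and the invariant persists. We call the resulting feasible solution of the next dual LP the \emph{successor} of $y$.

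The noise is used only in the next lemma, where $\one_u$ is the unit vector of a node $u$.

\begin{lemma}\label{lem:generic}
With probability one, the following holds in every iteration and for every feasible $y$. The vectors $\one_u+\one_v$ of the tight edges $uv$ and the vectors $\one_S$ of the zero blossoms are linearly independent. Consequently, each component of $H_y$ is either a tree with at most one zero blossom, or has exactly one cycle, which is odd, and no zero blossom.
\end{lemma}

\begin{proof}
By induction on the nesting, each stored number is a linear function of the weights of edges inside blossoms, and this function is determined by $\cL$ and its cycles. Hence $w^\dagger_e-w_e$ involves no weight of an edge in $E^\dagger$. A nontrivial dependence $\sum\lambda_e(\one_u+\one_v)+\sum\lambda_S\one_S=0$ has some $\lambda_e\ne0$. Its inner product with $y$ gives $\sum\lambda_ew^\dagger_e=0$, a nontrivial linear equation in $w$. There are finitely many possibilities for $\cL$, its cycles and the dependent family of vectors, and we may fix one $\lambda$ for each. Almost surely $w$ satisfies none of the resulting equations.

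By independence, a component with $k$ nodes has at most $k$ edges and zero blossoms in total. It has no even cycle, since the alternating sum of the vectors around such a cycle is zero.
\end{proof}

We assume from now on that this event occurs.

\begin{lemma}\label{lem:half}
LP \eqref{lp} and {\rm(P)} have the same unique optimum $x$. Its fractional edges have value $\frac12$ and form disjoint odd cycles. In particular, one of the cases of Step B always applies.
\end{lemma}

\begin{proof}
Fix an optimal $y$. By \eqref{cs}, an optimum $x$ of (P) gives the edge coefficients in an expression of the all-ones vector in terms of the independent vectors of Lemma~\ref{lem:generic}. So $x$ is unique. Every tight edge has an end that is not a zero blossom, so $x\le1$.

By \eqref{cs}, only a zero blossom can meet exactly one fractional edge. A tree component therefore has no fractional edge, since a forest with an edge has two leaves. In any other component the fractional edges, if there are any, form its odd cycle. Consecutive values on this cycle sum to $1$, so all are $\frac12$.
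\end{proof}

\begin{lemma}\label{lem:correct}
If Blossom-LP stops, then $M^*$ is a minimum weight perfect matching.
\end{lemma}

\begin{proof}
Take $\cF$ and an optimal $y$ from the last iteration. By \eqref{inv}, every perfect matching $M$ satisfies
$w(M)\ge\sum_{X\in\cF}y_X|M\cap\delta(X)|\ge\sum_{X\in\cF}y_X$.
Both inequalities are equalities for $M^*$. Indeed, its edges are tight or lie on the cycles $C(S)$, and by construction exactly one of them leaves each $X\in\cF$.
\end{proof}

It remains to bound the number of iterations. For a feasible $y$ and a node $u$, define
\[
\varphi_y(u)=\df(H_y-u).
\]
To compare different iterations, we regard $\varphi_y$ as a function on $V$ by giving each vertex $v$ the value of the node $[v]$ containing it. Inequalities between such functions are pointwise. The next lemma deals with Step A, and the two after it with Step B.

\begin{lemma}\label{lem:ascent}
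For every feasible solution $y$ of {\rm(D)} there is an optimal solution $z$ with $\varphi_z\le\varphi_y$.
\end{lemma}

\begin{proof}
The condition $\varphi_z\le\varphi_y$ depends only on $H_z$ and is preserved when more edges become tight. So the feasible $z$ that satisfy it form a nonempty finite union of closed polyhedra. The objective is bounded above, so some $z$ maximizes it over this union. We claim that $z$ is optimal for (D).

Otherwise $z+g$ is feasible for some $g$ with $\sum_ug_u>0$. Then $g_u+g_v\le0$ on the edges of $H_z$, and $g_S\ge0$ on the zero blossoms of $z$. Put $U_\theta=\{u:g_u>\theta\}$ and $W_\theta=\{u:g_u<-\theta\}$. Since $\sum_ug_u=\int_0^\infty(|U_\theta|-|W_\theta|)\,d\theta$, some $\theta>0$ has $|W_\theta|<|U_\theta|$. In $H_z$ we have $N(U_\theta)\subseteq W_\theta$. Choose a minimal $I\subseteq U_\theta$ with $|N(I)|<|I|$, and put $J=N(I)$. As $J\subseteq W_\theta$, it is disjoint from $I$ and contains no zero blossom. By minimality and Hall's theorem, for each $i\in I$ some matching $M_i$ of $H_z$ matches $I\setminus\{i\}$ into $J$. It covers $J$, because $|J|<|I|$.

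Obtain $z'$ from $z$ by adding a small $\varepsilon>0$ on $I$ and subtracting $\varepsilon$ on $J$. Then $z'$ is feasible and has a larger objective value. The edges of $H_z$ that avoid $J$ or join $I$ to $J$ remain tight.

Now let $u$ be a node and $M$ a matching of $H_z-u$. Delete from $M$ the at most $|J\setminus\{u\}|$ edges that meet $J$. The remaining edges avoid $I\cup J$. Take $i=u$ if $u\in I$, and any $i\in I$ otherwise, and add the $|J\setminus\{u\}|$ edges of $M_i$ that avoid $u$. The result is a matching of $H_{z'}-u$ at least as large as $M$. Hence $\varphi_{z'}\le\varphi_z\le\varphi_y$, contrary to the choice of $z$.
\end{proof}

In the next two lemmas, $y$ is optimal, $y'$ is its successor, $H=H_y$ and $H'=H_{y'}$.

\begin{lemma}\label{lem:expand}
If $S$ is expanded, then $\varphi_y(S)>\min\varphi_y$ and $\varphi_{y'}\le\varphi_y$.
\end{lemma}

\begin{proof}
Let $K$ be the component of $H$ containing the zero blossom $S$. By Lemmas~\ref{lem:generic} and~\ref{lem:half}, $K$ is a tree on which $x$ is integral. The node $S$ meets $k\ge2$ edges of value $1$, and every other node of $K$ meets exactly one. These $k$ edges lead to $k$ different components of $K-S$, each of odd size, so $\df(K-S)\ge k$. Dropping all but one of them from $x$ gives a matching of $K$ with $k-1$ exposed nodes. If $a$ is one of these, then $\df(K-a)\le k-2$. Hence $\varphi_y(a)<\varphi_y(S)$.

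Next, $H'$ contains the edges of $H$ and the odd cycle $C(S)$. Given $v\in V$ and a matching $M$ of $H-[v]$, add the edges of $C(S)$ that match all children of $S$ but one. The omitted child is the one containing $v$ or met by $M$, and is arbitrary if there is none. This is a matching of $H'-[v]$ with as many exposed nodes as $M$.
\end{proof}

\begin{lemma}\label{lem:contract}
If $C$ is contracted, then $\varphi_y(u)=\min\varphi_y$ for all nodes $u$ of $C$, and $\varphi_{y'}\le\varphi_y$.
\end{lemma}

\begin{proof}
Let $K$ be the component of $H$ containing $C$. By Lemma~\ref{lem:generic}, each component of $K-V(C)$ is a tree attached to $C$ by a single edge. That edge has $x_e=0$, so $x$ restricts to a perfect matching of the tree. Thus $K$ has odd size, and $K-u$ has a perfect matching for each $u$ on $C$. For such $u$ and every node $a$,
\[
\varphi_y(u)=\df(H-K)\le\df(H)-1\le\varphi_y(a).
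\]

The graph $H'$ is $H$ with $C$ contracted to the new node $S$. If $v\in S$, then $\varphi_{y'}(v)=\df(H-K)=\varphi_y(v)$. If $v\notin S$, let $R$ consist of the nodes of $C$ and of those attached trees that do not contain $[v]$. Then $|R|$ is odd, and at most one edge of $H$ leaves $R$, necessarily from $C$. Given a matching $M$ of $H-[v]$, replace its edges inside $R$ by the perfect matchings of these trees. This yields a matching of $H'-[v]$ with the same exposed nodes outside $R$. The only other node it can expose is $S$. That happens only if no edge of $M$ leaves $R$, in which case $M$ exposes a node of $R$ by parity. So the number of exposed nodes does not increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any optimal dual solution in the first iteration. In each later iteration, apply Lemma~\ref{lem:ascent} to the successor of the previous solution. Let $\varphi_t$ be the resulting function in iteration $t$, and put $m_t=\min\varphi_t$. By Lemmas~\ref{lem:ascent}--\ref{lem:contract} we have $\varphi_1\ge\varphi_2\ge\cdots$, so $m_t$ is non-increasing. Moreover, if a blossom $S$ is created in iteration $s$ and expanded in iteration $t>s$, then for $v\in S$,
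\[
m_t<\varphi_t(v)\le\varphi_s(v)=m_s .
\]
So, within an interval of iterations on which $m_t$ is constant, no blossom is both created and expanded. Each blossom in $\cL$ lowers the number of nodes by at least two, so $|\cL|\le n/2$. Hence such an interval contains at most $n/2$ contractions.

The number of nodes is always even, so $m_t$ is a positive odd integer. The first LP solution has $q\le n/3$ fractional cycles. If $q=0$, the algorithm stops at once. Otherwise this solution yields a tight matching with $q$ exposed nodes, so $m_1\le q-1$. Thus $m_t$ takes at most $q/2\le n/6$ values, and there are at most $n^2/12$ contractions in all. Each expansion undoes an earlier contraction. The algorithm therefore stops within $1+n^2/6$ iterations, and its output is optimal by Lemma~\ref{lem:correct}.
\end{proof}

\section{Conclusion}

The convergence of Blossom-LP follows from the monotonicity of one function, the deficiency of the tight graph with a node deleted. The proof never needs to know how one LP optimum is transformed into the next, and this is why no auxiliary algorithm appears. It also gives the bound $1+qn/2$, where $q$ is the number of odd cycles in the first LP solution. As in \cite{APCS}, the bounds count LP or BP calls, and not the message updates within a call.

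\appendix
\section{Proof of Corollary \ref{cor:bp}}

The reduction is that of \cite{APCS,PS}. Let $x$ be the unique optimum of \eqref{lp} given by Lemma~\ref{lem:half}. For $\eta=0$, the optimal face of the doubled LP consists of the points $z$ with $z_{e_1}+z_{e_2}=2x_e$ for all $e$. On this face, $\sum_ez_{e_2}$ has a unique minimizer, given by $z_{e_1}=\min\{1,2x_e\}$, and it is integral because $x$ is half-integral. A polytope has finitely many vertices, so this point is the unique optimum for all small $\eta>0$. Only finitely many LPs can arise, so one threshold for $\eta$ serves them all.

Each variable occurs in two degree constraints, and each constraint has at least two variables. By Theorem~\ref{thm:ps}, BP converges to this optimum and hence recovers $x$. Thus Blossom-BP performs an execution of Blossom-LP, and Theorem~\ref{thm:main} applies. \qed

\end{document}
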